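\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title{Sharp bounds for fair division with multiple pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study envy-free divisions in which each of $p$ players asks for $k$ pieces. If one cake is cut into $n$ pieces, we show that all players can always be satisfied if and only if $n>k^2(p-1)$. For arbitrary $p$ and $n$, the number of players who can be guaranteed their choice is $\min\{p,\lceil(1+o(1))n/k^2\rceil\}$, where the error term depends only on $k$. If the players take one piece from each of $k$ cakes, we show that the number of cuts needed to satisfy everybody is exactly $3(p-1)$ for two cakes, exactly $7(p-1)$ for three cakes, and $(1-o(1))k^2(p-1)$ in general. These results sharpen the cake division theorems of Nyman, Su and Zerbib. One of our tools, a Sperner-type theorem for products of simplices, also gives the optimal bound $\tau\le4\nu$ for separated $3$-intervals.
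\end{abstract}

\maketitle

\section{Introduction}

Several research groups share a telescope, and each of them needs $k$ observing slots. How much a group likes one slot may depend on which other slots it gets. Into how many slots must the schedule be cut so that every group can have its first choice? If the number of slots is fixed, how many groups can be served?

Nyman, Su and Zerbib \cite{NSZ} studied two models of this situation. In the first, one cake is cut into $n\ge k$ pieces and each player chooses $k$ of them. In the second, each of $k$ cakes is cut into $n$ pieces and each player chooses one piece of every cake. Players are hungry and have closed preference sets (see Section \ref{sec:prelim}). A set of players can be \emph{satisfied} if, in some division, they accept pairwise disjoint selections of pieces. Let $\mu_1(p,n,k)$ and $\mu_2(p,n,k)$ be the largest number of players, out of any given $p$, who can always be satisfied in the first and second model. The cake division theorems of \cite{NSZ} state that, for $k\ge2$,
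\[
\mu_1\ge\frac{p}{2(k^2-k+1)}\ \text{ if }p\le n,\qquad
\mu_2\ge\frac{p}{2k(k-1)}\ \text{ if }p\le k(n-1)+1 .
\]
The factor $2$ can be dropped when $p$ divides $n$, respectively $k(n-1)+1$.

The second model goes back to Cloutier, Nyman and Su \cite{CNS}. They proved that for two players and $k=2,3$ the least sufficient number of pieces per cake is $k+1$. Lebert, Meunier and Carbonneaux \cite{LMC} gave an upper bound for two players and every $k$. McGinnis and Zerbib \cite{MZ} weakened the hunger assumption in \cite{NSZ}. The work closest to ours is that of Aharoni, Berger, Briggs, Segal-Halevi and Zerbib \cite{ABBSZ}, who improved the bounds for several cakes by means of the topological Hall theorem. Their results show, for example, that $p$ players can be satisfied with two cakes of $2p-1$ pieces each, and also, for even $p$, with cakes of $p$ and $p^2-p/2$ pieces.

Negative results can be read off from families of $d$-intervals that are hard to pierce, such as those of Matou\v{s}ek \cite{Mat} and Keller \cite{Keller}. Keller's recent construction yields $\mu_1\le\lceil(8+o(1))n/k^2\rceil$.

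Our first theorem determines when a single cake is enough for everybody.

\begin{theorem}\label{one}
Suppose that a cake is to be cut into $n$ pieces, of which each player chooses $k$. Every set of $p$ hungry players can be satisfied if and only if $n\ge k^2(p-1)+1$.
\end{theorem}

The proof is in Section \ref{sec:one}.

For several cakes we allow cake $j$ to have $n_j$ pieces, so that there are $\sum_j(n_j-1)$ cuts. We call $(n_1,\dots,n_k)$ \emph{sufficient for $p$} if every set of $p$ hungry players can be satisfied. Increasing the $n_j$ preserves sufficiency, because pieces may be left empty. Let $L(k)$ be the length of a shortest word over $[k]$ that contains every permutation of $[k]$ as a subsequence. It is known that $L(2)=3$ and $L(3)=7$ \cite{Newey}, and Kleitman and Kwiatkowski \cite{KK} proved that $L(k)\ge k^2-O_\eps(k^{7/4+\eps})$ for every $\eps>0$.

\begin{theorem}\label{many}
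If $(p-1)\sum_j1/n_j<1$, then $(n_1,\dots,n_k)$ is sufficient for $p$. If $\sum_j(n_j-1)<(p-1)L(k)$, then it is not. For two players, $(n,\dots,n)$ is sufficient if and only if $n\ge k+1$.
\end{theorem}

Thus $k(p-1)+1$ pieces per cake suffice, and this is optimal up to a factor that tends to $1$ as $k\to\infty$, uniformly in $p$. For small $k$ it pays to cut the cakes unequally.

\begin{theorem}\label{doubling}
The numbers $n_j=2^{j-1}(p-1)+1$, $1\le j\le k$, are sufficient for $p$. Consequently the least sufficient number of cuts is $3(p-1)$ for two cakes and $7(p-1)$ for three cakes.
\end{theorem}

In particular, the quadratic bound $p^2-p/2$ of \cite{ABBSZ} can be replaced by $2p-1$, and by nothing smaller. Theorem \ref{doubling} comes from the following result of Sperner type.

\begin{theorem}\label{sperner}
Let $d_0\ge0$ and $d_j=2^{j-1}d_0$ for $1\le j\le k$. Suppose that each vertex $v=(v_0,\dots,v_k)$ of a triangulation of $\Delta_{d_0}\times\dots\times\Delta_{d_k}$ has a label $(\ell_0(v),\dots,\ell_k(v))$ with $\ell_j(v)\in\supp(v_j)$. Then some simplex has $d_0+1$ vertices whose labels differ pairwise in every coordinate.
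\end{theorem}

A \emph{separated $d$-interval} is a union of $d$ compact intervals, one on each of $d$ disjoint lines.

\begin{corollary}\label{intervals}
A finite family of separated $d$-intervals with matching number $\nu$ can be pierced by $2^{d-1}\nu$ points.
\end{corollary}

For $d=2$ this is a theorem of Tardos \cite{Tardos}. For $d=3,4,5$ it improves Kaiser's bound $(d^2-d)\nu$ \cite{Kaiser}. Gy\'arf\'as and Lehel \cite{GL} showed that $4$ is the exact value when $d=3$ and $\nu=1$, so disjoint copies of their example show that $4\nu$ is optimal. Theorems \ref{many}--\ref{sperner} and the corollary are proved in Section \ref{sec:many}.

Our last theorem, proved in Section \ref{sec:crowd}, covers all values of $p$ and $n$.

\begin{theorem}\label{range}
There are numbers $\eps_k\le1$, with $\eps_k\to0$ as $k\to\infty$, such that for all $p$, $n$ and $k$,
\begin{align*}
\min\{p,\lceil n/k^2\rceil\}&\le\mu_1(p,n,k)\le\min\{p,\lceil(1+\eps_k)n/k^2\rceil\},\\
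\min\{p,\lceil n/k\rceil\}&\le\mu_2(p,n,k)\le\min\{p,\lceil128n/k\rceil\}.
\end{align*}
\end{theorem}

The lower bound on $\mu_1$ is at least that of \cite{NSZ} whenever $p<n$, and for $p\approx n/k^2$ it gains a factor of order $k^2$. For $p=n$ the bound $n/(k^2-k+1)$ of \cite{NSZ} is slightly larger, and our upper bound shows that it is asymptotically optimal.

The lower bounds in Theorem \ref{range}, and the sufficient conditions in Theorems \ref{one} and \ref{many}, follow quickly by combining the approach of \cite{ABBSZ} with a theorem from \cite{ABM}. The main new ingredients are Theorem \ref{sperner} and the matching constructions.

We do not determine the least $n$ for which $(n,\dots,n)$ is sufficient for $p\ge3$ players; for two cakes it lies between $(3p-1)/2$ and $2p-1$. We determine $\mu_2$ only up to a constant factor, and we do not treat the shift covering problem of \cite{NSZ}.

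\section{Preliminaries on preferences and hypergraphs}\label{sec:prelim}

A cake is a copy of $[0,1]$. A division into $n$ consecutive intervals is given by the vector $x\in\Delta_{n-1}$ of their lengths, and $\supp(x)$ is the set of nonempty pieces, that is, pieces of positive length. Divisions of $k$ cakes form the polytope $\prod_j\Delta_{n_j-1}$. A \emph{selection} is a set of $k$ pieces, which in the second model must come from different cakes. It is \emph{full} at $x$ if no selection has more nonempty pieces.

A player is given by a closed set of divisions for each selection $e$, namely those in which she \emph{accepts} $e$. She is \emph{hungry} if in every division she accepts some full selection. The players in our examples accept only full selections, so all our results also hold under this stricter notion of hunger.

\begin{lemma}\label{trim}
Let the space of divisions be covered by closed sets $F_\sigma$, indexed by subsets $\sigma$ of selections, and call $\sigma$ a \emph{demand} at $x$ if $x\in F_\sigma$. For every $\delta>0$ there is a hungry player such that each selection she accepts at $x$ is full and contains all the pieces longer than $\delta$ of some demand at $x$.
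\end{lemma}

\begin{proof}
She accepts $e$ at $x$ if there are a demand $\sigma$ at $x$ and a set $\tau\subseteq\sigma\cap e$ with the following properties. The pieces in $\tau$ have length at least $\delta$, those in $\sigma\setminus\tau$ have length at most $\delta$, and each piece in $e\setminus\tau$ is at least as long as every piece of the same cake outside $e$. This is a finite union of closed conditions. Some $e$ always qualifies, and every such $e$ is full.
\end{proof}

The \emph{fractional width} $w^*(H)$ of a hypergraph $H$ is the minimum of $\sum_Ff(F)$ over all $f:H\to\mathbb R_{\ge0}$ such that $\sum_Ff(F)|e\cap F|\ge1$ for every $e\in H$.

\begin{theorem}[Aharoni--Berger--Meshulam {\cite[Theorem 1.5]{ABM}}]\label{abm}
If hypergraphs $H_1,\dots,H_p$ satisfy $w^*(\bigcup_{i\in I}H_i)>|I|-1$ for all nonempty $I\subseteq[p]$, then there are pairwise disjoint edges $e_i\in H_i$, $i\in[p]$.
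\end{theorem}

\begin{proposition}\label{positive}
Put $c=k^2/n$ in the first model and $c=\sum_j1/n_j$ in the second. If $(p-1)c<1$, then any $p$ hungry players can be satisfied.
\end{proposition}

\begin{proof}
We first find a division $x$, and for each $i$ a probability distribution $\lambda_i$ on the set $H_i$ of selections that player $i$ accepts at $x$, such that the \emph{load} $y_a=\sum_i\sum_{e\ni a}\lambda_i(e)$ is the same for all pieces $a$ of the same cake.

Take a fine triangulation of the space of divisions. At each vertex let $\lambda_i$ be concentrated on a full selection that player $i$ accepts, and extend $\lambda_i$ linearly to the simplices. In the second model $x\mapsto y(x)/p$ maps every face of the polytope into itself. It is therefore onto, and some $x$ is mapped to the center.

In the first model let $a$ be a longest piece of $x$ and let $b$ be an empty one. If the mesh is less than $1/n$, then $a$ is nonempty and $b$ is empty at each vertex of the smallest simplex containing $x$. At such a vertex a full selection containing $b$ also contains $a$, so $y_b(x)\le y_a(x)$. Hence the maximum load is always attained in $\supp(x)$. By the KKM theorem the closed sets $\{x:y_a(x)=\max_by_b(x)\}$, $a\in[n]$, have a common point.

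In both models we now let the mesh tend to $0$ and pass to a subsequence along which $x$ and the $\lambda_i$ converge. Since preference sets are closed, the limit is as required.

Every selection $F$ now has total load $pc$. If $f$ is feasible in the definition of $w^*(\bigcup_{i\in I}H_i)$, then
\[
|I|\le\sum_{i\in I}\sum_e\lambda_i(e)\sum_Ff(F)|e\cap F|\le pc\sum_Ff(F).
\]
So the fractional width is at least $|I|/(pc)>|I|(p-1)/p\ge|I|-1$, and Theorem \ref{abm} applies.
\end{proof}

\section{Satisfying every player with one cake}\label{sec:one}

Only an example is now missing from the proof of our first theorem.
\medskip

\noindent{\bf Theorem \ref{one}.} \emph{Suppose that a cake is to be cut into $n$ pieces, of which each player chooses $k$. Every set of $p$ hungry players can be satisfied if and only if $n\ge k^2(p-1)+1$.}

\begin{proof}
Sufficiency is Proposition \ref{positive}. Suppose that $n\le k^2(p-1)$. Distribute the pieces among $p-1$ blocks, each consisting of at most $k$ rows of at most $k$ pieces. A demand of player $i<p$ consists of one longest piece from each row of block $i$. A demand of player $p$ is a row that contains a longest piece of the cake. These conditions are closed, and we apply Lemma \ref{trim} with $\delta=1/(2n)$.

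Fix a division and an accepted selection for each player. The selection of player $p$ comes from a row $R$, say in block $i$. The longest pieces of $R$ have length at least $1/n$. Player $p$ takes all of them and player $i$ takes at least one, so the two selections meet.
\end{proof}

\section{Satisfying every player with several cakes}\label{sec:many}

We lay the $k$ cakes on top of each other, so that all pieces are subintervals of the same copy of $[0,1]$. Cuts are counted with multiplicity.

\begin{lemma}\label{word}
If an open interval $J\subseteq[0,1]$ contains fewer than $L(k)$ cuts, then the pieces of some selection cover $J$. If every cake has $k$ pieces, then the pieces of some selection cover $[0,1]$.
\end{lemma}

\begin{proof}
List the cuts in $J$ from left to right, breaking ties arbitrarily, and record the cake of each. Some permutation $\pi$ is not a subsequence of this word. Let $c_0$ be the left end of $J$, placed at the head of the list, and let $c_s$ be the first cut of cake $\pi_s$ after $c_{s-1}$ in the list. For some $s\le k$ there is no such cut; then let $c_s$ be the right end of $J$ and stop. Each interval $[c_{r-1},c_r]$ lies in a piece of cake $\pi_r$, which proves the first claim.

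For the second claim, at step $s=1,\dots,k$ choose an unused cake whose $s$th piece ends furthest to the right, and take that piece. For $s>1$ this cake was available at step $s-1$, so the piece begins no later than the previously chosen piece ends.
\end{proof}

\noindent{\bf Theorem \ref{many}.} \emph{If $(p-1)\sum_j1/n_j<1$, then $(n_1,\dots,n_k)$ is sufficient for $p$. If $\sum_j(n_j-1)<(p-1)L(k)$, then it is not. For two players, $(n,\dots,n)$ is sufficient if and only if $n\ge k+1$.}

\begin{proof}
The positive statements follow from Proposition \ref{positive}. For the negative ones put $q=p-1$, and suppose either that there are fewer than $qL(k)$ cuts, or that $q=1$ and every $n_j$ equals $k$. Let $J_i=(\frac{i-1}q,\frac iq)$ for $i\in[q]$. By Lemma \ref{word}, in every division some selection covers some $J_i$.

Player $i\le q$ demands the selections $e$ that maximize the length of $J_i\cap\bigcap_{a\in e}a$. The cuts split $J_i$ into at most $N=\sum_jn_j$ intervals, so this maximum is at least $1/(qN)$. Player $p$ demands the selections $e$ that maximize the largest of the lengths of $J_i\cap\bigcup_{a\in e}a$, $i\in[q]$. All these lengths are continuous in the division, so we may apply Lemma \ref{trim} with $\delta=1/(2qN)$.

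A demand $e$ of player $p$ covers some $J_i$. Let $e'$ be a demand of player $i$ in the same division. Some piece of $e$ overlaps $J_i\cap\bigcap_{a\in e'}a$ in positive length, and so it equals the piece of $e'$ in the same cake. This piece is longer than $\delta$, so both players take it.
\end{proof}

We turn to Theorem \ref{sperner}. The idea is to remove one factor at a time, passing to a subcomplex on which the removed coordinate never repeats. We fill cycles dimension by dimension, as in the proof of the topological Hall theorem \cite{AH}. All chains have coefficients in $\F_2$.

Let $Q$ be a product of simplices, and let $X$ be a simplicial complex whose vertices are labeled by vertices of $Q$. A \emph{$Q$-system} in $X$ assigns to each nonempty face $F$ of $Q$ a chain $\phi(F)\in C_{\dim F}(X)$ so that:
\begin{enumerate}
\item all vertices occurring in $\phi(F)$ have labels in $F$;
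\item if $F$ is a vertex, then $\phi(F)$ is a sum of an odd number of vertices;
\item otherwise $\partial\phi(F)=\sum_G\phi(G)$, summed over the facets $G$ of $F$.
\end{enumerate}
If $Q$ is a simplex, then $\phi(Q)$ contains an odd number of fully labeled simplices. This follows by the usual induction for Sperner's lemma. Fix a facet $G$ of $Q$. A simplex of $\phi(Q)$ is fully labeled exactly when an odd number of its facets carry precisely the labels of $G$, and in the sum in (3) only $\phi(G)$ contains simplices with these labels.

\begin{lemma}\label{descent}
Suppose that $X$ has a $(Q\times\Delta_d)$-system and $\dim Q\le d$. Call the last coordinate of a label its \emph{color}, and let $R\subseteq X$ consist of the simplices with no repeated color. Then $R$, labeled by the other coordinates, has a $Q$-system.
\end{lemma}

\begin{proof}
We define linear maps $\rho:C_{d+j}(X)\to C_j(R)$ for $0\le j\le d$ with three properties. The chain $\rho(\sigma)$ consists of faces of the simplex $\sigma$; it is zero if $\sigma$ misses a color; and $\partial\rho=\rho\partial$ for $j\ge1$. If $\sigma$ misses a color we put $\rho(\sigma)=0$, which is consistent with the last property. So let $\sigma$ have all $d+1$ colors.

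For $j=0$ let $\rho(\sigma)$ be any vertex of $\sigma$. For $j\ge1$ the chain $\rho(\partial\sigma)$ is already defined, and it is a reduced cycle. Indeed, if $j=1$ then exactly two facets of $\sigma$ have all the colors, and if $j\ge2$ then $\partial\rho\partial\sigma=\rho\partial\partial\sigma=0$. The faces of $\sigma$ that lie in $R$ form the join of $d+1$ nonempty discrete sets. Its reduced homology vanishes in dimension $j-1\le d-1$. So it contains a chain with boundary $\rho(\partial\sigma)$, and we take this chain as $\rho(\sigma)$.

Let $\phi$ be the given system, and put $\psi(F)=\rho\phi(F\times\Delta_d)$. Property (1) is inherited. Property (2) is Sperner's lemma for the simplex $F\times\Delta_d$. If $G$ is a facet of $\Delta_d$, then every simplex of $\phi(F\times G)$ misses a color, so $\rho\phi(F\times G)=0$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sperner}]
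Let $\phi(F)$ be the sum of the simplices of dimension $\dim F$ that lie in the face $F$. This is a system for the whole product. Since $d_j=d_0+\dots+d_{j-1}$, we may apply Lemma \ref{descent} for $j=k,k-1,\dots,1$. We obtain a $\Delta_{d_0}$-system in a subcomplex on whose simplices each of $\ell_1,\dots,\ell_k$ is injective. By Sperner's lemma this subcomplex has a $d_0$-simplex on which $\ell_0$ is injective too.
\end{proof}

\noindent{\bf Theorem \ref{doubling}.} \emph{The numbers $n_j=2^{j-1}(p-1)+1$, $1\le j\le k$, are sufficient for $p$. Consequently the least sufficient number of cuts is $3(p-1)$ for two cakes and $7(p-1)$ for three cakes.}

\begin{proof}
Take $d_0=p-1$ in Theorem \ref{sperner}, and identify the vertices of $\Delta_{d_0}$ with the players. Label a vertex $(v_0,x)$ of the triangulation by a player in $\supp(v_0)$, followed by a full selection that she accepts at $x$. We get a simplex at whose vertices the $p$ players accept pairwise disjoint selections. Let the mesh tend to $0$, and pass to a subsequence in which each player's selection is constant and the simplices converge. The limit division satisfies everybody. The second statement now follows from Theorem \ref{many}, since $L(2)=3$ and $L(3)=7$.
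\end{proof}

\begin{proof}[Proof of Corollary \ref{intervals}]
Identify each line with $(0,1)$, and take $k=d-1$ and $d_0=\nu$. A point of $\prod_j\Delta_{d_j}$ cuts the lines at $2^{d-1}\nu$ points in total. For a selection $e$, let $U_e$ be the open set of divisions in which some member of the family lies in the interiors of the pieces of $e$. If the cuts never pierce the family, these sets form a cover. In a fine enough triangulation we can then label each vertex $v$ by some $e$ such that $U_e$ contains all simplices at $v$. Theorem \ref{sperner} gives a division that lies in $U_e$ for $\nu+1$ pairwise disjoint selections $e$. So the family has $\nu+1$ pairwise disjoint members, a contradiction.
\end{proof}

\section{Choosing from an arbitrary number of players}\label{sec:crowd}

For the upper bounds in Theorem \ref{range} we construct one player who never accepts many disjoint selections, and we take $p$ copies of her. She will name pieces through \emph{tokens}, most of which point unambiguously to a long piece. The next lemma is a form of Ostrand's covering construction from dimension theory \cite{Ostrand}.

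\begin{lemma}\label{tokens}
For every finite set $Z$ there are continuous functions $w_z:\Delta_{n-1}\to[0,1]$ and locally constant maps $\pi_z:\{w_z>0\}\to[n]$, $z\in Z$, with the following properties. The piece $\pi_z(x)$ has length at least $1/(2n)$, and at each $x$ at most $n-1$ of the numbers $w_z(x)$ are less than $1$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Choose algebraically independent numbers $c_{z,a}\in[1,2]$. Let $g_z(x)$ be the difference between the two largest of the $n$ numbers $c_{z,a}x_a$. If $g_z(x)>0$, let $\pi_z(x)$ be the maximizing piece; its length is at least $1/(2n)$.

If $g_z(x)=0$, then $c_{z,a}x_a=c_{z,b}x_b>0$ for some pair $\{a,b\}$. If this happened for $n$ tokens, their pairs would contain a cycle, possibly of length two. Multiplying the equations along it would give an algebraic relation among the $c_{z,a}$. So at most $n-1$ of the $g_z(x)$ vanish. By compactness there is $\gamma>0$ such that at each $x$ at most $n-1$ of them are less than $\gamma$. Put $w_z=\min\{1,g_z/\gamma\}$.
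\end{proof}

A \emph{$k$-gadget of capacity $D$} consists of a finite set $Z$ and relatively open sets $U_S\subseteq[0,1]^Z$, one for each $S\subseteq Z$ with $|S|\le k$. We say that $S$ is \emph{allowed} at $w$ if $w\in U_S$, and we require:
\begin{enumerate}
\item[(G1)] $w$ is positive on every set allowed at $w$;
\item[(G2)] any two sets allowed at $w$, equal or not, intersect;
\item[(G3)] some set is allowed at $w$ if fewer than $D$ coordinates of $w$ are less than $1$.
\end{enumerate}

\begin{lemma}\label{use}
If there is a $k$-gadget of capacity $D$, then $\mu_1(p,n,k)\le\lceil n/D\rceil$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{tokens} to the union of $\lceil n/D\rceil$ disjoint copies of the gadget. At each $x$, some copy has an allowed set by (G3). Hence the open sets
\[
\big\{x:\ \sigma=\{\pi_z(x):z\in S\}\text{ for some $S$ allowed at $w(x)$ in some copy}\big\}
\]
cover $\Delta_{n-1}$. Shrink them to a closed cover $(F_\sigma)$, and apply Lemma \ref{trim} with $\delta=1/(3n)$. By (G2), two selections accepted at $x$ that come from the same copy intersect.
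\end{proof}

Our first gadget is modeled on the triangular intersecting family of Lov\'asz \cite{Lovasz}.

\begin{lemma}\label{triangle}
There is an $s$-gadget of capacity $s(s+1)/2$.
\end{lemma}

\begin{proof}
Arrange the tokens in rows of sizes $1,\dots,s$. Allow a set $S$ of at most $s$ tokens if $w$ is positive on $S$ and there is a row $R$ such that:
\begin{itemize}
\item some token of $R$ has $w>2/3$;
\item all tokens of $R\setminus S$ have $w<1/3$;
\item every longer row either has $w<2/3$ throughout or contains a token of $S$ with $w>1/3$.
\end{itemize}
These conditions are open. Two allowed sets with the same row share a token with $w>2/3$. If their rows differ, they share a token of the longer row. For (G3), let $R$ contain a token with $w=1$. Take the positive tokens of $R$, and a heaviest token from each longer row on which $w$ is not identically zero.
\end{proof}

Together with \cite{NSZ}, this already gives $\mu_1(p,n,2)=\lceil n/3\rceil$ for $p\ge n$. A variant handles several cakes.

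\begin{proposition}\label{hadamard}
We have $\mu_2(p,n,k)\le\lceil128n/k\rceil$.
\end{proposition}

\begin{proof}
Since $\mu_2\le n$, we may assume $k\ge8$. Let $h=2^r$ satisfy $k/2<h\le k$, and index $h$ of the cakes by $\F_2^r$. For each of $h/8$ distinct nonzero linear functionals $\xi$, form a row with one token for each cake $j$ such that $\xi(j)=1$. Each row has $h/2$ tokens, and $h/4$ of these belong to cakes not used by any one given other row. Allow a set $S$ with at most one token per cake if $w$ is positive on $S$ and there is a row $R$ such that:
\begin{itemize}
\item fewer than $h/8$ tokens of $R$ have $w\le2/3$;
\item all tokens of $R\setminus S$ have $w<1/3$;
\item every other row either has at least $h/8$ tokens with $w<2/3$ or contains a token of $S$ with $w>1/3$.
\end{itemize}
Openness and (G2) follow as before. Suppose that fewer than $(h/8)^2$ coordinates are less than $1$. Then some row $R$ satisfies the first condition, and we take its positive tokens. Each other row that needs a token has more than $h/8$ tokens with $w\ge2/3$ in cakes not used by $R$. So we can choose these tokens greedily in distinct cakes, and (G3) holds with $D=(h/8)^2$.

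Take $\lceil64n/h\rceil$ copies of this gadget, and apply Lemma \ref{tokens} to the tokens of each cake separately. At most $h(n-1)$ coordinates are less than $1$, so some copy always has an allowed set. We conclude as in Lemma \ref{use}.
\end{proof}

It remains to build $k$-gadgets of capacity $(1-o(1))k^2$. An allowed set will be essentially a line of a net from which the light tokens have been removed. The room saved is spent on restoring the lost intersections.

A \emph{$(t,K)$-net} is a set $\Omega$ of $K^2$ points with $t$ partitions $V_1,\dots,V_t$, called \emph{directions}. Each consists of $K$ \emph{lines} of size $K$, and lines of different directions meet in exactly one point. We identify a point $z$ with the tuple $(z_1,\dots,z_t)\in\prod_dV_d$ of lines through it. A \emph{box} is a set $B=\prod_dB_d$ with $B_d\subseteq V_d$, and $\vol(B)=|B|/K^t$. The net is \emph{$\gamma$-uniform} if $\big||\Omega\cap B|/K^2-\vol(B)\big|\le\gamma$ for every box. We write $\E$ for the average over $\Omega$ and $\E_v$ for the average over a line $v$.

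We obtain uniform nets by randomizing a construction of Bose, Shrikhande and Parker \cite{BSP}.

\begin{lemma}\label{net}
Given $t\ge2$ and $\gamma>0$, there is a $\gamma$-uniform $(t,q^2)$-net for every sufficiently large prime $q$.
\end{lemma}

\begin{proof}
Let $A$ be the affine plane of order $q>t$, and call its $q^2+q$ lines \emph{blocks}. For each block $\beta$ choose independently a uniformly random bijection $\phi_\beta:\F_q\to\beta$. Let $\Omega\subseteq A^t$ consist of the constant tuples and the tuples
\[
\big(\phi_\beta(a+b),\phi_\beta(a+2b),\dots,\phi_\beta(a+tb)\big),\qquad a,b\in\F_q,\ b\ne0.
\]
Prescribed values of any two coordinates determine exactly one tuple. So $\Omega$ is a net, with each $V_d$ identified with $A$.

Fix a box $B$, and let $Y_\beta$ be the proportion of the $q(q-1)$ tuples from $\beta$ that lie in $B$. Each of these is a uniformly random $t$-tuple of distinct points of $\beta$. All but an $O_t(1/q)$ proportion of the pairs of them come from disjoint progressions, and such a pair is a uniformly random $2t$-tuple of distinct points. Hence $Y_\beta-\prod_d(|B_d\cap\beta|/q)$ has second moment $O_t(1/q)$.

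Call $\beta$ \emph{bad} if this difference exceeds $\gamma/4$ in absolute value. Blocks are bad independently, each with probability $O_{t,\gamma}(1/q)$. The probability that more than a $\gamma/4$ proportion of them are bad is at most $2^{q^2+q}\,O_{t,\gamma}(1/q)^{\gamma q^2/4}$, which is less than $2^{-tq^2}$ for large $q$. There are $2^{tq^2}$ boxes, so we can fix the bijections so that this happens for none of them.

Two points of $A$ lie in exactly one block. It follows that, for a uniformly random block $\beta$, the ratio $|B_d\cap\beta|/q$ has mean $|B_d|/q^2$ and variance at most $1/q$. So the average of the $Y_\beta$ is within $\gamma/2+t/\sqrt q$ of $\vol(B)$. The constant tuples add an error of at most $1/q^2$.
\end{proof}

The next lemma says that one new point can replace one lost point of a line in all directions at once.

\begin{lemma}\label{repair}
Let $0<\eps<1/10$ and $t\ge8/\eps^3$. If $\gamma$ is small enough and $K$ is large enough in terms of $\eps$ and $t$, then every $\gamma$-uniform $(t,K)$-net has the following property. Let $a,f:\Omega\to[0,1]$ with $\E a\ge\eps$, and let $W$ be a set of lines $v$ satisfying $|\E_va-\E a|\le\eps^2$ and $|\E_vf-\E f|\le\eps^2$. Then for all but at most $tK/2$ lines $\ell\in W$ there is a set of at most $(\E f+7\eps)K$ points, all with $a>0$, that meets every line $v\in W$ of another direction with $f(\ell\cap v)=1$.
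\end{lemma}

\begin{proof}
Put $\eta=\eps^2/(3t)$ and $\alpha=\E a$.

\emph{Step 1: a regular partition.} This step is a version of Szemer\'edi's regularity argument. Given a partition of each $V_d$, a \emph{cell} is a product $C=\prod_dP_d$ of parts. Its \emph{mass} is $m(C)=K^{-2}\sum_{z\in\Omega\cap C}a(z)$, so $m(C)\le\vol(C)+\gamma$. Call $C$ \emph{robust} if every box $B\subseteq C$ with $|B_d|\ge\eta|P_d|$ for all $d$ contains a point of $\Omega$ with $a>0$.

Start by splitting each $V_d$ according to membership in $W$, and let
\[
\Phi=\sum_C\sqrt{m(C)\vol(C)}\in[0,1].
\]
Suppose that the non-robust cells have total mass more than $\eta$. Choose a witnessing box in each of them, and refine the partitions by the sides of all these boxes. By Cauchy--Schwarz no cell's contribution to $\Phi$ increases, and that of a non-robust cell is multiplied by at most $\sqrt{1-\eta^t}\le1-\eta^t/2$. Since $\sqrt{m(C)\vol(C)}\ge m(C)-\gamma$, the value of $\Phi$ drops by at least $\eta^{t+1}/4$, provided that there were at most $\eta/(2\gamma)$ cells.

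During the first $\lceil4\eta^{-t-1}\rceil+1$ rounds the number of cells is bounded by some $N=N(\eps,t)$. So if $\gamma\le\eta/(2N)$, the process stops with at most $N$ cells, and the non-robust ones have total mass at most $\eta$.

\emph{Step 2: most lines see every part evenly.} Let $P_d(z)$ be the part containing $z_d$. For $e\ne d$ put
\[
g_{ed}=\E[f\mid z_e,P_d(z)]-\E[f\mid z_e]-\E[f\mid P_d(z)]+\E f.
\]
The pair $(z_e,z_d)$ is uniform on $V_e\times V_d$. Hence $g_{ed}$ is the orthogonal projection of $f$ onto the functions of $(z_e,P_d(z))$ that have mean zero in each variable. In particular $\E fg_{ed}=\E g_{ed}^2$.

If $\{e,d\}\ne\{e',d'\}$, then $g_{ed}g_{e'd'}$ has mean zero on $V_1\times\dots\times V_t$, because some variable occurs in only one factor. This function is a sum of at most $N^2$ products of bounded functions of one variable. Every function with values in $[0,1]$ is an average of indicator functions, so uniformity gives $\E g_{ed}g_{e'd'}=O_{\eps,t}(\gamma)$. Therefore
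\[
0\le\E\Big(f-\sum_{e<d}g_{ed}\Big)^2\le1-\sum_{e<d}\E g_{ed}^2+O_{\eps,t}(\gamma).
\]
The same holds for $e>d$. Thus $\sum_{e\ne d}\E g_{ed}^2\le4$ when $\gamma$ is small.

For $\ell\in V_e$ and $d\ne e$, call a part $P\subseteq V_d$ \emph{exceptional} if $g_{ed}(\ell,P)>\eps$. Summed over all lines $\ell$, the total size of the exceptional parts is at most $4K^2/\eps^2$. So it exceeds $\eps K$ for at most $4K/\eps^3\le tK/2$ lines. Fix any other line $\ell\in W$.

Among the lines that we must meet, call those in non-exceptional parts \emph{targets}. A part $P$ containing a target lies in $W$, so the average of $f(\ell\cap v)$ over $v\in P$ is at most $\E f+\eps+2\eps^2$. Hence $P$ contains at most $\delta|P|$ targets, where $\delta=\E f+2\eps$.

\emph{Step 3: choosing the points.} Let $\lambda=\delta/(1-\eps)$, so that $\lambda\le\E f+4\eps<2$. For each robust cell $C=\prod_dP_d$ in turn, repeat the following $\lceil\lambda Km(C)/\alpha\rceil$ times. Let $B_d$ be the set of targets in $P_d$ not yet met, if there are at least $\eta|P_d|$ of them, and let $B_d=P_d$ otherwise. Choose a point with $a>0$ in $\prod_dB_d$. In all we choose at most $\lambda K+N$ points.

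Suppose that a part $P$ still has at least $\eta|P|$ unmet targets at the end. Then every choice made in a cell with side $P$ met a new target in $P$. The cells with side $P$ have total mass
\[
\frac1K\sum_{v\in P}\E_va\ \ge\ \frac{(1-\eps)\alpha|P|}{K}\ =\ \frac{\alpha}{\lambda K}\,\delta|P|.
\]
So the number of unmet targets in $P$ is at most $\lambda K/\alpha$ times the mass of the non-robust cells with side $P$. Summing over all parts, at most $t\eta K+2t\eta K/\eps\le\eps K$ targets remain unmet.

Together with the lines in exceptional parts, at most $2\eps K$ lines are left to meet. Each lies in $W$, so it has a point with $a>0$, and we add one such point for each. The total is at most $(\E f+6\eps)K+N$, which suffices when $K\ge N/\eps$.
\end{proof}

\begin{proposition}\label{big}
There are $k$-gadgets of capacity $(1-o(1))k^2$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Fix an integer $M>10$, put $\eps=1/M$, and fix $t\ge8/\eps^3$ with
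\begin{equation}\label{tlarge}
(M+2)/\eps^4+2/\eps^2<t/2.
\end{equation}
Let $q$ be the largest prime with $(1+11\eps)q^2\le k$, and put $K=q^2$. By the prime number theorem $K\sim k/(1+11\eps)$. Since $M$ is arbitrary, it is enough to find a $k$-gadget of capacity $(1-\eps)K^2$ for all large $k$.

By Lemma \ref{net} there is a $(t,K)$-net $\Omega$ to which Lemma \ref{repair} applies. For each direction $d$ let $Z_d$ be a copy of the gadget of Lemma \ref{triangle} with $s=\lceil\eps K\rceil$. It plays the role of a point at infinity. The set of tokens is $Z=\Omega\sqcup Z_1\sqcup\dots\sqcup Z_t$.

Put $\theta_i=i/(2M)$. For $0\le i\le M$ let $\psi_i$ equal $1$ on $[0,\theta_i]$, equal $0$ on $[\theta_{i+1},1]$, and be linear in between. Given $w\in[0,1]^Z$, define functions on $\Omega$ by
\[
a(z)=\max\{0,2w_z-1\},\qquad f_i(z)=\psi_i(w_z).
\]
For a line $v$ let $\dev(v)$ be the maximum of $|\E_vg-\E g|$ over $g\in\{a,f_0,\dots,f_M\}$. It is continuous in $w$. Allow a set $S$ of at most $k$ tokens if $w$ is positive on $S$ and there are a direction $e$, a line $\ell\in V_e$ and an index $i\in[M]$ such that:
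\begin{enumerate}
\item[(a)] $\dev(\ell)<\eps^2$;
\item[(b)] $S$ contains a set allowed in $Z_e$;
\item[(c)] $w_z<\theta_i$ for all $z\in\ell\setminus S$;
\item[(d)] for every line $v\notin V_e$, either $\dev(v)>\eps^2$, or $w_{\ell\cap v}>\theta_i$, or $v$ contains a point of $S$ with $w>1/2$.
\end{enumerate}
These conditions are open, and (G1) holds.

For (G2), let $S$ and $S'$ be allowed by $(\ell,i)$ and $(\ell',i')$, where $i'\le i$. If $\ell$ and $\ell'$ have the same direction, then $S$ and $S'$ meet by (b). Otherwise let $z=\ell\cap\ell'$. If $w_z>\theta_i$, then $z\in S\cap S'$ by (c). If not, then (d) for $S$ and (a) for $S'$ show that $S$ contains a point of $\ell'$ with $w>1/2\ge\theta_{i'}$. This point lies in $S'$ by (c).

For (G3), suppose that fewer than $(1-\eps)K^2$ coordinates of $w$ are less than $1$. Then $\E a\ge\eps$. Since $0\le\E f_0\le\dots\le\E f_M\le1$, there is $i\in[M]$ with $\E f_i-\E f_{i-1}\le\eps$. We discard three kinds of lines.

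First, for any $g:\Omega\to[0,1]$ the $t$ functions $z\mapsto\E_{z_d}g-\E g$ are projections of $g$ onto mutually orthogonal subspaces. Hence $\sum_v(\E_vg-\E g)^2\le K$, and at most $(M+2)K/\eps^4$ lines violate (a). Second, each $Z_d$ has capacity at least $\eps^2K^2/2$. So at most $2K/\eps^2$ lines have a direction $d$ for which $Z_d$ has no allowed set. Third, Lemma \ref{repair}, applied to $a$, $f_i$ and $W=\{v:\dev(v)\le\eps^2\}$, excludes at most $tK/2$ lines.

By \eqref{tlarge} some line $\ell$ remains, say $\ell\in V_e$. Let $S$ be the union of a set allowed in $Z_e$, the set $\{z\in\ell:w_z\ge\theta_i\}$, and the set given by Lemma \ref{repair}. Then $w$ is positive on $S$, and (a)--(d) hold. The function $f_{i-1}$ vanishes on the second set, which therefore has at most $(1-\E_\ell f_{i-1})K\le(1-\E f_i+2\eps)K$ points. Hence
\[
|S|\le\lceil\eps K\rceil+(1-\E f_i+2\eps)K+(\E f_i+7\eps)K\le(1+11\eps)K\le k.\qedhere
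\]
\end{proof}

All the parts of the last theorem are now in place.
\medskip

\noindent{\bf Theorem \ref{range}.} \emph{There are numbers $\eps_k\le1$, with $\eps_k\to0$ as $k\to\infty$, such that for all $p$, $n$ and $k$,}
\begin{align*}
\min\{p,\lceil n/k^2\rceil\}&\le\mu_1(p,n,k)\le\min\{p,\lceil(1+\eps_k)n/k^2\rceil\},\\
\min\{p,\lceil n/k\rceil\}&\le\mu_2(p,n,k)\le\min\{p,\lceil128n/k\rceil\}.
\end{align*}

\begin{proof}
For the lower bounds, apply Proposition \ref{positive} to any $\min\{p,\lceil1/c\rceil\}$ of the players. The upper bound on $\mu_1$ follows from Lemma \ref{use}, with Lemma \ref{triangle} giving $\eps_k\le1$ and Proposition \ref{big} giving $\eps_k\to0$. The upper bound on $\mu_2$ is Proposition \ref{hadamard}.
\end{proof}

\end{document}
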